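# Exact Level Statistics of Two Chaotic Billiards Coupled through a Finite Number of Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two chaotic billiards with time-reversal invariance are joined by $k$ channels of arbitrary transmission. The number variance of the combined spectrum is derived exactly within random matrix theory, for every interval length, coupling strength and ratio of level densities. The derivation rests on a duality which turns the levels of a single chaotic system into additional channels. A separable coupling does change the level statistics, but one channel lowers the number variance at large distances by at most $1/6$.

---

Coupled billiards allow one to follow the loss of a quantum number level by level. Each billiard supplies one symmetry class, and the coupling mixes the two. Alt et al. [1] realized this with two superconducting microwave resonators joined by a niobium pin. They analyzed the spectra with an approximate formula for a coupling that fills an entire matrix block. Here we give the exact solution for a coupling of any finite rank, which is the natural description of one or several pins.

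The usual model of symmetry breaking goes back to Rosenzweig and Porter [2]. It reads

$$
{\cal H}=\begin{pmatrix}H_1&V\\ V^T&H_2\end{pmatrix},\tag{1}
$$

where $H_1$ and $H_2$ are independent members of the Gaussian Orthogonal Ensemble (GOE). Let $D$ be the mean level spacing. If $V$ has independent elements of rms value $\alpha$, the statistics depend on $\Lambda=(\alpha/D)^2$. Perturbation theory [3] leads to the expression used in [1],

$$
\Sigma^2(L)\approx\Sigma^2_{\rm GOE}(L)+\frac1{\pi^2}\ln\left(1+\frac{\pi^2L^2}{4(\tau+\pi^2\Lambda)^2}\right),\tag{2}
$$

with $\tau=0.74$ for that experiment. The unitary version of this model has been solved exactly [4]. For the orthogonal version, Guhr and Kohler [5] gave an integral representation valid for any initial spectrum. Both solutions require a Gaussian perturbation of full rank. Partial transport barriers have been modelled in the same way [6], and so have more recent billiard experiments [7]. Further work treats two identical cells [8], the wave functions of coupled cavities [9], and local perturbations of a single cavity [10]. We know of no earlier nonperturbative two-level function for two independent GOE systems coupled through finitely many channels.

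We take $V$ in Eq. (1) to be any fixed matrix of rank $k$, with singular values $\sigma_c$. Let $H_i$ have dimension $N_i$ and mean spacing $D_i$ at the band center. Put $p_i=D/D_i$, so that $p_1+p_2=1$, and $q=4p_1p_2$. Channel $c$ has the transmission coefficient

$$
T_c=\frac{4a_c^2}{(1+a_c^2)^2},\qquad a_c=\frac{\pi\sigma_c}{\sqrt{N_1D_1N_2D_2}} .\tag{3}
$$

The limit $N_i\to\infty$ is taken at fixed $k$, $a_c$ and $p_i$.

To state the result we need the measure and the channel factor of Verbaarschot, Weidenmüller and Zirnbauer (VWZ) [11]. For $0<\lambda<1$ and $0<\lambda_1,\lambda_2<\infty$ they are

$$
d\mu=\frac{\lambda(1-\lambda)|\lambda_1-\lambda_2|\;d\lambda\,d\lambda_1d\lambda_2}{\sqrt{\lambda_1\lambda_2(1+\lambda_1)(1+\lambda_2)}\,(\lambda+\lambda_1)^2(\lambda+\lambda_2)^2},\qquad
\Pi(T)=\prod_c\frac{1-T_c\lambda}{\sqrt{(1+T_c\lambda_1)(1+T_c\lambda_2)}} .\tag{4}
$$

Let $X_1<X_2$ be the numbers $1+q\lambda_1$ and $1+q\lambda_2$ in increasing order. Put $Y=1-q\lambda$ and $\omega(Z)=(Z-X_1)(Z-X_2)$. For ${\rm Re}\,\gamma>0$ define

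$$
\begin{aligned}
f&=e^{-\gamma\sqrt Z}\left[\cosh(\gamma\sqrt Y)+\sqrt{Y/Z}\,\sinh(\gamma\sqrt Y)\right],\\
g&=\partial_Y\big(\omega(Y)\,\partial_Yf\big)+2\,\frac{\omega(Z)\,\partial_Zf+\omega(Y)\,\partial_Yf}{Z-Y}.
\end{aligned}\tag{5}
$$

Let $F_1,G_1$ be the integrals of $f,g$ over $X_1<Z<X_2$ with the weight $d\nu=dZ/\sqrt{|\omega(Z)|}$. Let $F_2,G_2$ be the same integrals over $Z>X_2$, and set

$$
I(\gamma)=\frac{G_1F_2-F_1G_2}{2\pi}.\tag{6}
$$

Our main result is that, for all $L$, $k$, $T_c$ and $p_i$,

$$
\boxed{\;\Sigma^2(L)=\Sigma^2_{\rm GOE}(L)+\frac1{2\pi^2}\lim_{\ell\downarrow0}\,{\rm Re}\int d\mu\;\Pi(T)\,\big[1-I(\gamma)\big],\qquad\gamma=\frac\pi2(\ell-iL).\;}\tag{7}
$$

The coupling enters only through $\Pi$, and the length $L$ only through $I$. Equation (7) fixes all two-level statistics, since the correlation function is $R_2(L)=1+\frac12\,d^2\Sigma^2/dL^2$. At large distances we shall find

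$$
\lim_{L\to\infty}\big[\Sigma^2(L)-\Sigma^2_{\rm 2GOE}(L)\big]=\frac{\Delta(T)}{\pi^2},\qquad
\Delta(T)=\frac12\int d\mu\,\big[\Pi(T)-1\big].\tag{8}
$$

We now turn to the derivation. It is convenient to use the circular form of the model. Let $U_0={\rm diag}(U_1,U_2)$, where the $U_i$ are independent members of the Circular Orthogonal Ensemble ${\rm COE}(N_i)$. Here $N=N_1+N_2$ and $N_i/N\to p_i$. The levels are the eigenphases of

$$
{\cal U}=WU_0,\qquad W=\frac{1-iA}{1+iA},\qquad A=\begin{pmatrix}0&a\\a^T&0\end{pmatrix},
$$

where $a$ is diagonal with the $k$ nonzero entries $a_c$. The junction $W$ is symmetric and unitary and has the transmission coefficients (3).

The two forms have the same limit. In both, the levels solve $\det(1-aK_1aK_2)=0$, where $K_i$ is the normalized Green matrix of billiard $i$ on the $k$ channels. For the GOE and the COE alike, $K_i$ tends to the principal-value sum $(D_i/\pi)\sum_nw_nw_n^T/(E-E_n)$, with GOE bulk levels $E_n$ and independent standard Gaussian vectors $w_n$; see [12,13]. The coupling changes the number of levels in any interval by at most $2k$. The number variances therefore converge as well, and are $O(\ln(2+L))$ uniformly in $N$.

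Put $\Phi(z)={\rm tr}\ln(1-z\,{\cal U})$. Principal logarithms are used throughout. The distribution of ${\cal U}$ is invariant under multiplication by a phase, so the Fourier series of the counting function gives

$$
\Sigma_N^2(L)=\frac1{\pi^2}\sum_{j\ge1}\frac{\langle|{\rm tr}\,{\cal U}^j|^2\rangle}{j^2}\Big(1-\cos\frac{2\pi jL}N\Big)=\frac1{2\pi^2}\big\langle|\Phi(e^{2\pi iL/N})-\Phi(1)|^2\big\rangle .
$$

We extend $\Sigma^2$ as an even function and denote by $\bar\Sigma^2(\ell)$ its average with the Lorentzian $\ell/[\pi(L^2+\ell^2)]$. Until further notice $\gamma=\pi\ell/2$ is real. Then

$$
\pi^2\bar\Sigma_N^2(\ell)=\langle|\Phi(1)|^2\rangle-\langle|\Phi(z)|^2\rangle,\qquad z=e^{-2\gamma/N}.\tag{9}
$$

The first step is a rule for eliminating part of a network. Let $J$ be a symmetric unitary junction with blocks $R,B,B^T,R'$, and let $U',U''$ be symmetric and unitary. The Schur complement gives

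$$
\begin{aligned}
{\rm tr}\ln\big(1-J\,{\rm diag}(U',U'')\big)&={\rm tr}\ln(1-RU')+{\rm tr}\ln(1-SU''),\\
S&=R'+B^TU'(1-RU')^{-1}B .
\end{aligned}\tag{10}
$$

The branches agree, as one sees by replacing $J$ with $rJ$ and letting $r$ grow from 0 to 1. The matrix $S$ is again symmetric and unitary. If $U''$ is independent of $U'$ and has a phase-invariant distribution, the last term has mean zero at fixed $U'$. The mean square moduli of the two terms then add.

For a symmetric $n\times n$ contraction $R$ define

$$
v(R)=\langle|{\rm tr}\ln(1-RU)|^2\rangle,\qquad U\in{\rm COE}(n).
$$

The COE is invariant under $U\to u^TUu$ for unitary $u$. Hence $v$ depends only on the singular values $\rho_c$ of $R$. For unitary $R$, the known moments of the characteristic polynomial [14] give

$$
v(R)=v_n=\sum_{j=1}^n\psi'\Big(\frac{j+1}2\Big)=O(\ln n),
$$

with $\psi'$ the trigamma function. Invariance under diagonal $u$ shows that $v$ is a power series in the $|\rho_c|^2$ with nonnegative coefficients. It is therefore continuous for $0\le\rho_c\le1$ and lies between 0 and $v_n$.

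We define $\Delta(T)=v(R)-v_n$ with $T_c=1-\rho_c^2$, and show below that this agrees with Eq. (8). For any junction $J$ with transmission coefficients $T$, Eq. (10) yields

$$
\big\langle|{\rm tr}\ln(1-JU_0)|^2\big\rangle=\Delta(T)+v_{N_1}+v_{N_2}.\tag{11}
$$

Either billiard can be eliminated first. Thus $\Delta$ does not change when closed channels are added.

The second step is the integral representation of $\Delta$. We use two published results. The scattering matrix of a GOE system with average $\rho={\rm diag}(\rho_c)$ is distributed as $\rho-\sqrt T\,U(1-\rho U)^{-1}\sqrt T$ with $U$ in the COE [12]. For $a\neq b$ and equal energies, the VWZ formula [11] for its fluctuating part reads

$$
\langle S^{\rm fl}_{aa}S^{{\rm fl}*}_{bb}\rangle=\frac{\rho_a\rho_bT_aT_b}8\int d\mu\;\Pi\,j_aj_b,\qquad
j_a=\frac{\lambda_1}{1+T_a\lambda_1}+\frac{\lambda_2}{1+T_a\lambda_2}+\frac{2\lambda}{1-T_a\lambda}.\tag{12}
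$$

By the first result, $S^{\rm fl}_{aa}=T_a\,\partial_{\rho_a}{\rm tr}\ln(1-\rho U)$. The left side of Eq. (12) therefore equals $\rho_a\rho_bT_aT_b\,\partial_{T_a}\partial_{T_b}\Delta$. On the right side, $j_a=-2\,\partial_{T_a}\ln\Pi$. So all mixed derivatives of the difference $\Delta-\frac12\int d\mu\,(\Pi-1)$ vanish.

To control the integral, put $x=\lambda+(\lambda_1+\lambda_2)/2$ and $|T|=\sum_c|T_c|$. Each factor of $\Pi$ lies in $[0,1]$ and has a derivative bounded by $x$. Hence

$$
|\Pi(T)-\Pi(T')|\le\min(1,\,x\,|T-T'|).\tag{13}
$$

The measure $d\mu$ has finite mass on $x>1$. It is also bounded by its scale-invariant form at the origin, whose marginal in $x$ is $4\,dx/x$. The integral is thus continuous in the norm $|T|$ and is $O(\ln(2+|T|))$.

The difference is symmetric, vanishes at $T=0$ and ignores closed channels. It must then have the form $\sum_cd(T_c)$. For $n$ equal channels both of its terms are $O(\ln n)$, which forces $d=0$. This proves the integral for $\Delta$ in Eq. (8). The same integral defines $\Delta$ for any summable sequence $T$.

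The third step is the duality. We add an auxiliary billiard $U_3\in{\rm COE}(N)$ and connect it to all $N$ modes of the other two by

$$
J=\begin{pmatrix}zW&it\,W^{1/2}\\ it\,W^{1/2}&z\end{pmatrix},\qquad t=\sqrt{1-z^2}.
$$

This device is related to the fictitious lead used to model absorption [15], but here the lead ends in a chaotic system of its own. We evaluate the mean square modulus of ${\rm tr}\ln(1-J\,{\rm diag}(U_0,U_3))$ in two ways.

Eliminating $U_0$ first gives $\langle|\Phi(z)|^2\rangle+v_N$. Eliminating $U_3$ first leaves the two original billiards connected by the junction

$$
S=W^{1/2}\,\frac{z-U_3}{1-zU_3}\,W^{1/2}.
$$

Let $\tilde T$ be its transmission coefficients. By Eq. (11), the second evaluation gives

$$
\langle|{\rm tr}\ln(1-zU_3)|^2\rangle+\langle\Delta(\tilde T)\rangle+v_{N_1}+v_{N_2}.
$$

We equate the two expressions and insert the result into Eq. (9), using Eq. (11) for $\Phi(1)$. All constants $v_n$ cancel, and we obtain at finite $N$

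$$
\pi^2\big[\bar\Sigma_N^2(\ell)-\bar\Sigma^2_{N,\rm COE}(\ell)\big]=\Delta(T)-\langle\Delta(\tilde T)\rangle .\tag{14}
$$

To take the limit, write the eigenvalues of $U_3$ as $e^{2iE_n/N}$ with $|E_n|\le\pi N/2$. The $E_n$ have mean spacing $\pi$. The real eigenvectors $o_n$ are Haar distributed and independent of them. We have

$$
S=W+\sum_nb_n\,(W^{1/2}o_n)(W^{1/2}o_n)^T,\qquad b_n=\frac{(z-1)(1+e^{2iE_n/N})}{1-ze^{2iE_n/N}}.
$$

Here $|b_n|^2$ tends to $4\gamma^2/(\gamma^2+E_n^2)$ and is uniformly $O(1/(1+E_n^2))$. The terms with $|E_n|>M$ thus have a mean square Hilbert–Schmidt norm $O(1/M)$.

For the finitely many other terms, $W^{1/2}o_n-o_n\to0$. The components of these $o_n$ in billiard $i$ acquire the squared length $p_i$. They become orthogonal to one another and to the $k$ channel modes. Singular values depend continuously on the matrix in the Hilbert–Schmidt norm. Consequently $\tilde T$ converges in distribution, in the norm $|T|$, to the union of the $T_c$ with

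$$
\hat T_n=\frac{q\gamma^2}{\gamma^2+E_n^2},
$$

where the $E_n$ now form one infinite GOE spectrum of spacing $\pi$. Since $\langle|\tilde T|\rangle$ stays bounded and $\Delta$ grows only logarithmically, the average in Eq. (14) converges. Therefore

$$
\pi^2\big[\bar\Sigma^2(\ell)-\bar\Sigma^2_{\rm GOE}(\ell)\big]=\Delta(T)-\langle\Delta(T\cup\hat T)\rangle=\frac12\int d\mu\;\Pi(T)\big[1-\langle\Pi(\hat T)\rangle\big].\tag{15}
$$

Each level of a single GOE acts as one more channel between the billiards.

The fourth step is to show that

$$
\langle\Pi(\hat T)\rangle=\Big\langle\prod_n\frac{E_n^2+\gamma^2Y}{\sqrt{(E_n^2+\gamma^2X_1)(E_n^2+\gamma^2X_2)}}\Big\rangle\tag{16}
$$

equals $I(\gamma)$. This average has four square roots of characteristic polynomials in the denominator. Fyodorov and Nock [16] raised the problem of evaluating such averages and solved a limiting case of this one. The case $X_1=Y$ is the Laplace transform of the distribution of the local density of states, which was found in [17] by another route.

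The product depends only on the $E_n^2$, so a theorem of Bornemann and La Croix [18] applies. For a GOE of even order it states that

$$
\prod_n(X+E_n^2)=\prod_j(X+s_j^2)^2\,\Big(1+\sum_j\frac{r_j^2}{X+s_j^2}\Big)
$$

in distribution, jointly in $X$. The $s_j>0$ have a density proportional to $\prod_{i<j}(s_i^2-s_j^2)^2\prod_je^{-s_j^2}$. The $r_j^2$ are $\chi^2$ variables with two degrees of freedom, independent of one another and of the $s_j$.

On the scale of the level spacing, the 1 in the bracket has relative size $O(1/N)$ and drops out. The $s_j$ tend to the same process as the eigenangles of $SO(2m)$ near zero. The product in Eq. (16) lies in $[0,1]$ and its tails are uniformly summable in the mean, so the limit can be taken inside the average.

Put $y_j=s_j^2/\gamma^2$, $P(X)=\prod_j(X+y_j)$ and $Q(X)=\sum_j\xi_j/(X+y_j)$, with independent exponential variables $\xi_j$ of mean one. Only convergent ratios of the $P$'s occur. Then

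$$
\langle\Pi(\hat T)\rangle=\Big\langle\frac{P(Y)^2\,Q(Y)}{P(X_1)P(X_2)\sqrt{Q(X_1)Q(X_2)}}\Big\rangle .
$$

We write $Q(X_i)^{-1/2}=\int_0^\infty du_i\,(\pi u_i)^{-1/2}e^{-u_iQ(X_i)}$ and change variables in the manner of Dixon and Anderson [19],

$$
1+\frac{u_1}{y+X_1}+\frac{u_2}{y+X_2}=\frac{(y+Z_1)(y+Z_2)}{(y+X_1)(y+X_2)},\qquad X_1<Z_1<X_2<Z_2 .
$$

The residues give $u_1u_2=|\omega(Z_1)\omega(Z_2)|/(X_2-X_1)^2$, and the Jacobian is $(Z_2-Z_1)/(X_2-X_1)$. The average over the $\xi_j$ cancels $P(X_1)P(X_2)$ and leaves

$$
\langle\Pi(\hat T)\rangle=\frac1\pi\iint d\nu_1d\nu_2\,(Z_2-Z_1)\Big\langle\frac{P(Y)^2}{P(Z_1)P(Z_2)}\sum_j\frac{(y_j+X_1)(y_j+X_2)}{(y_j+Y)(y_j+Z_1)(y_j+Z_2)}\Big\rangle .
$$

Let ${\cal R}=\langle P(Y)^2/P(Z_1)P(Z_2)\rangle$ and $w_i=Z_i-Y$. Partial fractions in $y_j$ turn the sum into derivatives, so that the integrand becomes

$$
\Big[\frac{(Z_2-Z_1)\,\omega(Y)}{2w_1w_2}\,\partial_Y+\frac{\omega(Z_1)}{w_1}\,\partial_{Z_1}-\frac{\omega(Z_2)}{w_2}\,\partial_{Z_2}\Big]{\cal R}.
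$$

On either interval, and for any smooth $\phi$ that decays at infinity, integration by parts gives

$$
\int d\nu\;\frac{\omega(Z)}{w}\,\partial_Z\phi=\int d\nu\;h\,\phi,\qquad h=\frac{\omega'(Y)}{2w}+\frac{\omega(Y)}{w^2},\qquad w=Z-Y.\tag{17}
$$

The two $Z$ derivatives are thereby replaced by $h(Z_1)-h(Z_2)$, and the terms combine into

$$
\langle\Pi(\hat T)\rangle=\frac1{2\pi}\iint d\nu_1d\nu_2\;w_1w_2\;\partial_Y\Big[\omega(Y)\,\frac{(Z_2-Z_1)\,{\cal R}}{w_1^2w_2^2}\Big].\tag{18}
$$

Two known facts determine ${\cal R}$. First, every orthogonal polynomial ensemble satisfies [20]

$$
\Big\langle\frac{P(Y_1)P(Y_2)}{P(Z_1)P(Z_2)}\Big\rangle=\frac{\det\big[\langle P(Y_i)/P(Z_j)\rangle/(Z_j-Y_i)\big]}{\det\big[1/(Z_j-Y_i)\big]}.
$$

Second, the average of $\det(1-\eta O)/\det(1-\zeta O)$ over $SO(2m)$ is $[1-\eta\zeta+\eta^{2m}(1-\zeta/\eta)]/(1-\zeta^2)$ [21]. With $\eta=e^{-\gamma\sqrt Y/m}$ and $\zeta=e^{-\gamma\sqrt Z/m}$, its limit shows that $\langle P(Y)/P(Z)\rangle$ is the function $f$ of Eq. (5).

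Put $\kappa_i=f(Y,Z_i)/w_i$, and let a prime denote $\partial_Y$. For $Y_1=Y_2=Y$ the determinant formula gives

$$
\frac{(Z_2-Z_1)\,{\cal R}}{w_1^2w_2^2}=\kappa_1'\kappa_2-\kappa_1\kappa_2' .
$$

The derivative in Eq. (18) is then $(\omega\kappa_1')'\kappa_2-\kappa_1(\omega\kappa_2')'$ with $\omega=\omega(Y)$, and the double integral factorizes. Moreover,

$$
w\,(\omega\kappa')'=(\omega f')'+\frac{2\omega f'}w+2hf .
$$

By Eq. (17), this has the same integral as $g$. Hence $\langle\Pi(\hat T)\rangle=I(\gamma)$.

It remains to remove the Lorentzian average. Let $\gamma$ range over a compact subset of ${\rm Re}\,\gamma>0$. Since $f=1$ at $Z=Y$, the function $g$ is regular there, and $|f|+|g|\le CX_2^2e^{-c\sqrt Z}$ for $Z\ge1$. The interval $(X_1,X_2)$ has $\nu$-measure $\pi$. The integrals over $Z>X_2$ decay exponentially in $\sqrt{X_2}$ and grow at most logarithmically as $X_1\to X_2$. Thus

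$$
|I|\le C\,\big(1+\ln_+|\lambda_1-\lambda_2|^{-1}\big),
$$

which is integrable with $d\mu$ away from the origin. For real $\gamma$, Eq. (13) gives $0\le1-I\le q\gamma x$. By the two-constants theorem for analytic functions, $|1-I|$ is then bounded near the origin by $x^\theta$ times the same logarithmic factor, with some $\theta>0$. So the integral in Eq. (7) is analytic for ${\rm Re}\,\gamma>0$.

The left side of Eq. (15) is also analytic in $\ell$ for ${\rm Re}\,\ell>0$, and the two functions coincide. At the argument $\ell-iL$, the real part of the left side is $\pi^2$ times the Poisson integral of the continuous function $\Sigma^2-\Sigma^2_{\rm GOE}$, centered at $L$. Letting $\ell\downarrow0$ proves Eq. (7).

For the limit in Eq. (8), we eliminate from $\Phi(z)$ the $N-2k$ modes outside the channels. The Schur complement splits $\Phi$ into a term independent of $W$ and the term

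$$
\chi_T={\rm tr}\ln\big(1-W_0\,{\rm diag}(S_1,S_2)\big).
$$

Here $W_0$ is the channel block of $W$, and $S_i$ is the Cayley transform of $K_i$. At real energies $S_i$ is distributed as ${\rm COE}(k)$. A common phase rotation of the channel modes multiplies the $S_i$ by a phase and leaves the first term unchanged. The two terms are therefore uncorrelated at any pair of energies, and

$$
\Sigma^2(L)-\Sigma^2_{\rm 2GOE}(L)=\frac{\langle|\chi_T(L)-\chi_T(0)|^2\rangle-\langle|\chi_0(L)-\chi_0(0)|^2\rangle}{2\pi^2}.
$$

By Eq. (11), $\langle|\chi_T|^2\rangle-\langle|\chi_0|^2\rangle=\Delta(T)$. For $N\to\infty$, the $\chi$'s are centered, square integrable and shift-covariant functions of the levels $E_n$ and the vectors $w_n$ [13]. This process is mixing, because the GOE cluster functions decay and the $w_n$ are independent. The covariances between $0$ and $L$ thus vanish as $L\to\infty$, which proves Eq. (8).

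Several consequences follow at once. For real $\gamma$ one has $0<I<1$. By Eq. (15), $\bar\Sigma^2(\ell)$ therefore decreases strictly with every $T_c$ and stays above its GOE value, for each $\ell>0$. For one channel, the definition of $\Delta$ gives

$$
\Delta(T)={\rm Li}_2(1-T)-\frac{\pi^2}6 .
$$

For $k$ channels, $\Delta\ge-v_k$, with equality at perfect transmission. At large $L$, one channel can lower the number variance by at most $1/6$, and two channels by at most $2/3-4/\pi^2\approx0.26$. These bounds do not depend on the relative size of the billiards. For every finite $k$ the logarithmic growth remains that of two independent GOEs.

Alt et al. inferred from the observed change of the statistics that $V$ is filled with independent elements, arguing that a separable interaction would have no effect. That argument holds for a single matrix element of order $D$, for which $T\to0$ in Eq. (3). It fails at any fixed $T>0$, so the observation does not exclude a coupling of rank one.

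For orientation, we match the limit (8) to the corresponding limit of Eq. (2). This gives $1+\pi^2\Lambda/\tau=e^{-\Delta/2}$. If a thin pin acts as one channel, the couplings obtained in [1] with one pin correspond to the transmissions in Table I. On the same matching, no single channel can exceed $\alpha/D\approx0.31$.

**Table I.** Single-channel transmissions that reproduce the large-$L$ limit of Eq. (2) for $\tau=0.74$. The first four values of $\alpha/D$ are from [1]. The last row is the upper bound. This is a matching of asymptotes and not a new fit to the spectra.

| $\alpha/D$ | $\Delta/\pi^2$ | $T$ |
|---|---|---|
| 0.105 | −0.028 | 0.074 |
| 0.130 | −0.041 | 0.125 |
| 0.173 | −0.068 | 0.25 |
| 0.180 | −0.073 | 0.28 |
| 0.309 | −1/6 | 1 |

We finally note three analytical checks, none of which enters the derivation.

(i) For $T=0$ and small $\gamma$, only one level contributes to Eq. (15). The result is $-\pi^{-1}\int dE\,\Delta(\hat T(E))=-4\gamma\sum_ip_i\ln p_i$. The same value follows directly from the form factor of two superposed GOEs.

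(ii) The evaluation of Eq. (16) holds for all $0\le Y<X_1<X_2$. For $Y=0$, $X_2=1$ and $X_1\to0$, Eq. (6) becomes $(2/\pi)[\gamma K_0(\gamma)+\int_\gamma^\infty K_0]$, with $K_0$ the Macdonald function. This is the formula of Ref. [16].

(iii) For many weak channels, $\Pi\to e^{-|T|x}$ with $|T|=\pi^2q\Lambda$, where $\alpha^2$ is now the mean square element of $V$. For large $|T|$, one may to leading order use $d\mu\to4\,dx/x$ and $I\to e^{-q\gamma x}$. Equation (7) then gives $\pi^{-2}\ln(1+L^2/4\pi^2\Lambda^2)$ for the excess over the GOE, which is the large-$\Lambda$ form of Eq. (2).

In summary, the two-level statistics of two GOE systems coupled through any finite number of channels have been obtained exactly. They depend on the coupling only through the VWZ channel factor. The result concerns the random matrix model with energy-independent transmissions. Its application to an individual billiard rests, as usual, on the universality of chaotic spectra below the saturation length set by the shortest periodic orbits.

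---

[1] H. Alt, C. I. Barbosa, H.-D. Gräf, T. Guhr, H. L. Harney, R. Hofferbert, H. Rehfeld, and A. Richter, Phys. Rev. Lett. **81**, 4847 (1998).

[2] N. Rosenzweig and C. E. Porter, Phys. Rev. **120**, 1698 (1960).

[3] J. B. French, V. K. B. Kota, A. Pandey, and S. Tomsovic, Ann. Phys. (N.Y.) **181**, 198 (1988); D. M. Leitner, Phys. Rev. E **48**, 2536 (1993).

[4] T. Guhr and H. A. Weidenmüller, Ann. Phys. (N.Y.) **199**, 412 (1990); A. Pandey, Chaos Solitons Fractals **5**, 1275 (1995).

[5] T. Guhr and H. Kohler, J. Math. Phys. **43**, 2741 (2002).

[6] O. Bohigas, S. Tomsovic, and D. Ullmo, Phys. Rep. **223**, 43 (1993).

[7] B. Dietz, T. Guhr, H. L. Harney, and A. Richter, Phys. Rev. Lett. **96**, 254101 (2006); X. Zhang, J. Che, and B. Dietz, arXiv:2601.11212.

[8] T. Dittrich, G. Koboldt, H. Schanz, and U. Smilansky, arXiv:chao-dyn/9807017.

[9] A. Tschersich and K. B. Efetov, arXiv:cond-mat/9911284.

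[10] I. L. Aleiner and K. A. Matveev, Phys. Rev. Lett. **80**, 814 (1998); I. E. Smolyarenko, F. M. Marchetti, and B. D. Simons, arXiv:cond-mat/0201543.

[11] J. J. M. Verbaarschot, H. A. Weidenmüller, and M. R. Zirnbauer, Phys. Rep. **129**, 367 (1985), Eq. (8.10).

[12] P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).

[13] M. Aizenman and S. Warzel, arXiv:1312.7769.

[14] J. P. Keating and N. C. Snaith, Commun. Math. Phys. **214**, 57 (2000).

[15] P. W. Brouwer and C. W. J. Beenakker, Phys. Rev. B **55**, 4695 (1997).

[16] Y. V. Fyodorov and A. Nock, arXiv:1410.5645.

[17] D. V. Savin, H.-J. Sommers, and Y. V. Fyodorov, JETP Lett. **82**, 544 (2005).

[18] F. Bornemann and M. La Croix, arXiv:1502.05946, Secs. 3 and 4.

[19] P. J. Forrester, *Log-Gases and Random Matrices* (Princeton University Press, 2010), Chap. 4.

[20] J. Baik, P. Deift, and E. Strahov, J. Math. Phys. **44**, 3657 (2003); A. Borodin, G. Olshanski, and E. Strahov, Adv. Appl. Math. **37**, 209 (2006).

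[21] A. Huckleberry, A. Püttmann, and M. R. Zirnbauer, arXiv:0709.1215.
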